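\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\e}{\mathbf{e}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\p}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\tl}{\tilde{\lambda}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\title{\bf Null Killing vectors and projective structures:
a short proof of the Dunajski--West theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunajski and West showed that a neutral anti-self-dual conformal structure
with a null conformal Killing vector fibres over a surface with a projective
structure, and that the twistor space of the surface is a quotient of the
twistor space of the four-manifold. We give an elementary proof, which uses no
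spin connection, curvature identity or deformation theory. Exterior
differentiation of an adapted coframe produces a cubic polynomial, and the
metric is anti-self-dual exactly when this cubic descends to the surface,
where it defines the geodesic equation. The local classification of the
metrics follows by comparing coefficients.
\end{abstract}

\section{Introduction}

Symmetry reductions of the anti-self-duality (ASD) equations in four dimensions
are a source of integrable geometries in lower dimensions. The quotient of an
ASD conformal structure by a non-null conformal Killing vector, for instance,
is an Einstein--Weyl space \cite{JT}. In neutral signature $++--$ a conformal
structure $(M,[g])$ can also have a \emph{null} conformal Killing vector, that
is, a vector field $K$ with
\begin{equation}\label{killing}
\mathfrak{L}_K g=\eta g,\qquad g(K,K)=0
\end{equation}
for some function $\eta$. This case was solved by Dunajski and West \cite{DW}.
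Here $K$ is tangent to a foliation by anti-self-dual totally null surfaces
($\beta$-surfaces), and the reduced geometry lives on the leaf space. Our aim
is to derive their results directly from Penrose's criterion that an ASD
structure has an $\alpha$-surface tangent to every $\alpha$-plane.

We keep the standing conventions of \cite{DW}. Everything is local and $K$ has
no zeros. Statements about twistor spaces refer to the complexification of a
real analytic structure, restricted to an open set for which the leaf spaces
involved are manifolds.

Sections \ref{nullKV} and \ref{proj} set up coordinates and recall the
definitions. The main theorem of \cite{DW} is proved in Section \ref{main}, in
the following form.

\begin{theorem}\label{maintheorem}
Suppose that $K$ is a null conformal Killing vector of a smooth neutral ASD
conformal four-manifold $(M,[g])$.
\begin{enumerate}
\item The $\beta$-planes containing $K$ are tangent to a foliation. Its leaf
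space $U$ carries a unique projective structure such that the
$\alpha$-surfaces of $M$ project to geodesics.
\item In the real analytic case, let $\cK$ be the vector field induced by $K$
on the twistor space $\PT$ of $M$. There is a unique rank one holomorphic
distribution $\widehat{\cK}$ on $\PT$ containing $\cK$, and its space of
trajectories is the twistor space $Z$ of the projective structure.
\end{enumerate}
\end{theorem}

In Section \ref{local} the same calculation gives the normal forms of
\cite{DW}. We put $\bK=g(K,\cdot)$, and coordinate subscripts denote partial
derivatives.

\begin{theorem}\label{localform}
Let $(M,[g],K)$ be smooth and as in Theorem \ref{maintheorem}, and let
$p\in M$. In each case below there are coordinates $(t,x,y,z)$ near $p$ with
$K=\p_t$, and a metric $g\in[g]$ of the stated form.
\begin{enumerate}
\item If the twist $\bK\wedge d\bK$ vanishes near $p$, then
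\begin{multline}\label{notwist}
g=\big(dt+(zA_3-Q)dy\big)(dy-\beta dx)\\
-\Big(dz-z(-\beta_y+A_1+\beta A_2+\beta^2A_3)dx\\
-\big(z(A_2+2\beta A_3)+P\big)dy\Big)dx,
\end{multline}
with $A_1,A_2,A_3,\beta,P,Q$ depending only on $(x,y)$.
\item If the twist is non-zero at $p$, then
\begin{multline}\label{twist}
g=\Big(dt+A_3G_zdy+\big(A_2G_z+2A_3(zG_z-G)-G_{yz}\big)dx\Big)(dy-zdx)\\
-G_{zz}\big(dz-(A_0+zA_1+z^2A_2+z^3A_3)dx\big)dx,
\end{multline}
with $A_0,\dots,A_3$ depending only on $(x,y)$, and $G(x,y,z)$ subject to
$G_{zz}\neq0$ and
\begin{equation}\label{Geq}
\big(\p_x+z\p_y+(A_0+zA_1+z^2A_2+z^3A_3)\p_z\big)G_{zz}=0.
\end{equation}
\end{enumerate}
Conversely, all these metrics are ASD for the orientation in which
$\p_t,\p_z$ span a $\beta$-plane, and $\p_t$ is a null Killing vector.
\end{theorem}

In both cases the geodesics on $U$ are the solutions of
\begin{equation}\label{ode}
y''=A(x,y,y'),\qquad A(x,y,\lam):=A_0+\lam A_1+\lam^2A_2+\lam^3A_3,
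\end{equation}
where in the first case
\begin{equation}\label{A0}
A_0=\beta_x+\beta\beta_y-\beta A_1-\beta^2A_2-\beta^3A_3.
\end{equation}

The proof of Theorem \ref{maintheorem} in \cite{DW} lifts $K$ to the primed
spin bundle using a curvature identity, builds an integrable distribution from
the lift, and continues this distribution across a hypersurface where it
degenerates. Calderbank \cite{C} and Nakata \cite{N} obtain the projective
structure from more general theorems, which characterise the null foliations
that induce one. Calderbank's condition is on the curvature of a line bundle
attached to the foliation, and his twistor argument uses Kodaira theory and
the Ward transform. Nakata's condition is on the curvature of a spin
connection. Both authors treat smooth metrics, and in both approaches one must
then check the condition for the foliation defined by $K$.

The argument below is closest to Nakata's. The map $\Pi$ of Section
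\ref{main}, the equation $V(F)=0$, and the description of geodesics as images
of null surfaces occur in \cite[Lemma 4.3, Proposition 5.3]{N}, where the cubic
is assembled from Levi-Civita connection forms. A Lax pair of the same shape
appears in \cite[Section 3]{C}. Independence of the coordinate $z$ is deduced
from integrability in \cite[Section 5]{DW}, after the continued distribution
has been used to normalise the spectral parameter. The simplification here has
two sources. Formula (\ref{F}) gives the cubic without a connection, and in a
$K$-invariant coframe the equation $V(F)=0$ factorises. As a result there is no
lift to compute, no distribution to continue and no curvature condition to
check.

\section{Null conformal Killing vectors}\label{nullKV}

\subsection{Null planes in neutral signature}

A neutral metric is locally the determinant of a $2\times2$ matrix of
one-forms which make up a coframe. A vector is null when this matrix, evaluated
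on it, is singular. Totally null two-planes therefore come in two families, one
obtained by fixing the ratio of the columns and the other by fixing the ratio
of the rows. Each non-zero null vector lies in exactly one plane of each
family. Given an orientation, one family is self-dual (the $\alpha$-planes) and
the other is anti-self-dual (the $\beta$-planes). Surfaces everywhere tangent
to such planes are called $\alpha$-surfaces and $\beta$-surfaces.

The only result we need from twistor theory is the following. A proof in the
smooth neutral case is in \cite[Lemma 3.4]{LM}, with the opposite orientation.

\begin{thm}[Penrose \cite{P}]
A smooth neutral, or holomorphic, conformal structure in four dimensions is ASD
if and only if every $\alpha$-plane is tangent to an $\alpha$-surface.
\end{thm}

\subsection{Adapted coordinates}

The next lemma does not assume anti-self-duality.

\begin{lemma}\label{coords}
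Let $K$ be a null conformal Killing vector. There are local coordinates
$(t,x,y,z)$ such that $K=\p_t$, the $\beta$-plane containing $K$ is spanned by
$\p_t,\p_z$, and $[g]$ contains a metric
\begin{equation}\label{metric}
g=\theta\,dy-\omega\,dx,
\end{equation}
where $(dx,dy,\theta,\omega)$ is a coframe with coefficients independent of
$t$.
\end{lemma}

\emph{Proof.} Choose coordinates with $K=\p_t$, and multiply $g$ by
$\exp(-\int\eta\,dt)$. By (\ref{killing}) its coefficients are now independent
of $t$, and hence so is the $\beta$-plane containing $K$. This plane is thus
spanned by $\p_t$ and a non-vanishing vector field in the other three
variables, which we straighten to $\p_z$. The plane is totally null, so every
term of $g$ contains $dx$ or $dy$. This gives (\ref{metric}), and the four
forms are independent because $g$ is non-degenerate. $\square$

\medskip
In particular the $\beta$-planes containing $K$ are tangent to the surfaces of
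constant $(x,y)$, and $(x,y)$ are coordinates on the leaf space $U$.

\section{Projective structures}\label{proj}

A projective structure on a surface $U$ is a torsion-free connection considered
only through its unparameterised geodesics. Written as graphs $y(x)$, the
geodesics of a connection $\Gamma$ satisfy (\ref{ode}) with
\[
A_0=-\Gamma^y_{xx},\quad A_1=\Gamma^x_{xx}-2\Gamma^y_{xy},\quad
A_2=2\Gamma^x_{xy}-\Gamma^y_{yy},\quad A_3=\Gamma^x_{yy}.
\]
Any four functions $A_i(x,y)$ arise in this way, so a projective structure is
locally the same as an equation (\ref{ode}).

Let $\lam=dy/dx$ be the fibre coordinate on the projective tangent bundle
$PTU$. The lifted geodesics foliate $PTU$, and are tangent to the spray
\begin{equation}\label{spray}
\Theta=\p_x+\lam\p_y+A(x,y,\lam)\p_\lam .
\end{equation}
Near $\lam=\infty$ one uses $\tl=1/\lam$ and the regular vector field
\begin{equation}\label{spray2}
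\tl\Theta=\tl\p_x+\p_y-(A_3+\tl A_2+\tl^2A_1+\tl^3A_0)\p_{\tl}.
\end{equation}
In the holomorphic case the leaf space of this foliation is, by definition, the
twistor space $Z$ of the projective structure \cite{H}.

\section{Null Killing vectors and twistor space}\label{main}

\subsection{The twistor distribution}

Let $PS'\to M$ be the bundle of $\alpha$-planes. An $\alpha$-surface lifts to
$PS'$ by means of its tangent planes. We first find the equations of these
lifts for an arbitrary metric of the form (\ref{metric}).

Since $dx=dy=0$ is a $\beta$-plane, the $\alpha$-planes are
\[
dy=\lam\,dx,\qquad \omega=\lam\,\theta,
\]
together with the plane $dx=\theta=0$ at $\lam=\infty$. We use $(t,x,y,z,\lam)$
as coordinates on $PS'$, and let vector fields on $M$ act at fixed $\lam$. If
$\e_1,\dots,\e_4$ is the frame dual to $(dx,dy,\theta,\omega)$, the
$\alpha$-plane labelled by $\lam$ is spanned by
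\[
X=\e_1+\lam\e_2,\qquad V=\e_3+\lam\e_4 .
\]
Define
\begin{equation}\label{F}
F=d\omega(X,V)-\lam\,d\theta(X,V).
\end{equation}
This is a polynomial in $\lam$ of degree at most three, and it is independent
of $t$. Let $\cL$ be the common kernel of the one-forms
\[
\kappa_1=dy-\lam\,dx,\qquad \kappa_2=\omega-\lam\,\theta,\qquad
\kappa_3=d\lam-F\,dx .
\]
It is spanned by
\begin{equation}\label{lax}
L_0=V,\qquad L_1=X+F\p_\lam .
\end{equation}

To cover $\lam=\infty$, make the substitution
\begin{equation}\label{swap}
(x,y,\theta,\omega,\lam)\longrightarrow(y,x,-\omega,-\theta,\tl),
\qquad \tl=1/\lam,
\end{equation}
which preserves (\ref{metric}). It replaces $X,V,F$ by
$\tl X,-\tl V,-\tl^3F$, and so replaces $L_0,L_1$ by $-\tl L_0,\tl L_1$. Thus
$\cL$ is a rank two distribution on all of $PS'$, with the same description in
both charts.

\begin{lemma}\label{twistordist}
The integral surfaces of $\cL$ are precisely the lifts of $\alpha$-surfaces.
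The distribution $\cL$ is integrable if and only if $V(F)=0$ for all finite
$\lam$.
\end{lemma}

\emph{Proof.} Modulo $\kappa_1,\kappa_2$, a two-form on $M$ is a multiple of
$dx\wedge\theta$, and the multiplier is its value on $(X,V)$. So
$d\omega-\lam\,d\theta\equiv F\,dx\wedge\theta$, and we find
\begin{align*}
d\kappa_1&=dx\wedge\kappa_3,\\
d\kappa_2&=d\omega-\lam\,d\theta-d\lam\wedge\theta
 \equiv\theta\wedge\kappa_3 &&\text{mod }\kappa_1,\kappa_2,\\
d\kappa_3&=dx\wedge dF\equiv V(F)\,dx\wedge\theta
 &&\text{mod }\kappa_1,\kappa_2,\kappa_3.
\end{align*}
The lifts of $\alpha$-surfaces are the surfaces on which $\kappa_1=\kappa_2=0$
and $dx\wedge\theta\neq0$. On such a surface the first two equations give
$dx\wedge\kappa_3=\theta\wedge\kappa_3=0$, so $\kappa_3=0$. Conversely
$dx\wedge\theta\neq0$ on $\cL$, so every integral surface is a lift. The three
equations and the Frobenius theorem give the second assertion for finite
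$\lam$, and involutivity extends to $\lam=\infty$ by continuity. $\square$

\medskip
By Penrose's theorem, $[g]$ is ASD if and only if $V(F)=0$. In the holomorphic
case the leaf space of $\cL$ is then the space of $\alpha$-surfaces, which is
the twistor space $\PT$.

\subsection{Descent to the space of $\beta$-surfaces}

\begin{proposition}\label{key}
The metric (\ref{metric}) is ASD if and only if $F$ depends only on
$(x,y,\lam)$.
\end{proposition}

\emph{Proof.} The vectors $\e_3,\e_4$ span the same plane as $\p_t,\p_z$.
Therefore $V=a\p_t+b\p_z$, where at each point of $M$ the polynomial
$b=dz(\e_3)+\lam\,dz(\e_4)$ is not identically zero. As $F_t=0$,
\[
V(F)=b\,F_z .
\]
This product of polynomials in $\lam$ vanishes if and only if $F_z=0$.
$\square$

\medskip
\emph{Proof of Theorem \ref{maintheorem}.} The foliation is given by Lemma
\ref{coords}. By Proposition \ref{key}, $F$ is a cubic $A(x,y,\lam)$ as in
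(\ref{ode}), so it defines a projective structure on $U$.

The projection $M\to U$ sends the $\alpha$-plane labelled by $\lam$ to the line
of slope $\lam$. This defines a surjective submersion
\[
\Pi:PS'\to PTU,\qquad (t,x,y,z,\lam)\mapsto(x,y,\lam),
\]
each fibre of which is a copy of a $\beta$-surface of the foliation. From
(\ref{spray}) and (\ref{lax}),
\begin{equation}\label{push}
\Pi_*L_0=0,\qquad \Pi_*L_1=\Theta,
\end{equation}
and likewise in the other chart. Hence $\alpha$-surfaces project to arcs of
geodesics, and such an arc passes through every point of $U$ in every
direction. This property determines the projective structure, which is
therefore independent of all choices. Part 1 is proved.

Now complexify. Everything above holds unchanged for holomorphic data. Let
$\mu:PS'\to\PT$ and $\nu:PTU\to Z$ be the quotient maps. By (\ref{push}), $\Pi$
maps leaves into leaves, so it induces a map $q$ with $q\mu=\nu\Pi$:
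\[
\begin{array}{ccc}
PS'&\stackrel{\Pi}{\longrightarrow}&PTU\\[2pt]
{\scriptstyle\mu}\big\downarrow&&\big\downarrow{\scriptstyle\nu}\\[2pt]
\PT&\stackrel{q}{\longrightarrow}&Z.
\end{array}
\]
The other three maps are surjective holomorphic submersions, so $q$ is one too.
Its fibres $\mu(\Pi^{-1}(\nu^{-1}(\gamma)))$, $\gamma\in Z$, are connected,
because $\nu^{-1}(\gamma)$ is connected and $\Pi$ is an open surjection with
connected fibres. Thus $Z$ is the space of trajectories of the rank one
distribution $\widehat{\cK}:=\ker dq$.

It remains to relate $\widehat{\cK}$ to $K$. The flow of $K$ preserves the
coframe, so its action on $\alpha$-planes fixes $\lam$ and is generated by
$\p_t$. Hence $\cK=\mu_*\p_t$. Since $\Pi_*\p_t=0$, the field $\cK$ is a
section of $\widehat{\cK}$. It vanishes only where $\p_t\in\cL$, which requires
the $\alpha$-plane to contain $K$. There is just one such $\alpha$-plane at
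each point of $M$, so $\cK\neq0$ on a dense subset of $\PT$. By continuity,
$\widehat{\cK}$ is the only rank one distribution containing $\cK$. $\square$

\medskip
\textbf{Remark.} By this uniqueness, $\widehat{\cK}$ is the distribution
obtained in \cite{DW} by continuing the span of $\cK$ across its zeros. Here it
is regular from the outset, being the kernel of a submersion.

\section{Local classification}\label{local}

We now write out the identity $F=A$ in coordinates.

\medskip
\emph{Proof of Theorem \ref{localform}.} Take the coordinates of Lemma
\ref{coords}, centred at $p$. One of $\theta(K),\omega(K)$ is non-zero at $p$.
Using (\ref{swap}) and $(y,\theta)\to(-y,-\theta)$ if necessary, we may assume
$\theta(K)>0$.

We may also assume $A_3\neq0$ near $p$. Indeed, by (\ref{spray2}), $-A_3(0,0)$
is the value of $d^2x/dy^2$ at the origin along the geodesic tangent to $\p_y$.
If it vanishes, take $x+y^2$ as the new coordinate $x$. This makes
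$A_3(0,0)=-2$ and does not alter the coframe at $p$. The coordinates $(x,y)$,
and hence the cubic $A$, are now fixed.

Rescale $g$ so that $\theta(K)=1$, and add a function of $(x,y,z)$ to $t$ to
remove the $dz$ term of $\theta$. Put $\beta=\omega(K)$ and
$\sigma=\omega-\beta\theta$. Then $\sigma(K)=0$, so
\begin{equation}\label{general}
\begin{gathered}
g=\theta\,(dy-\beta dx)-\sigma\,dx,\\
\theta=dt+C\,dx+D\,dy,\qquad \sigma=H(dz-E\,dx-J\,dy),
\end{gathered}
\end{equation}
where $\beta,C,D,E,J,H$ are functions of $(x,y,z)$, and $H\neq0$ by
non-degeneracy. This form is preserved by changes of coordinate
$z\to k(x,y,z)$ and $t\to t+\xi(x,y)$. Moreover, for any $f(x,y,z)$ the
replacement
\begin{equation}\label{gauge}
\theta\to\theta+f\,dx,\qquad \sigma\to\sigma+f(dy-\beta dx)
\end{equation}
leaves $g,\beta,H$ unchanged, and lets us set either $C$ or $J$ to zero. Since
$\bK$ is a constant multiple of $dy-\beta dx$, the twist vanishes exactly where
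$\beta_z=0$.

For the coframe (\ref{general}) we have
\[
X=\p_x+\lam\p_y+(E+\lam J)\p_z-(C+\lam D)\p_t,\qquad
V=\p_t+\frac{\lam-\beta}{H}\,\p_z,
\]
and $d\omega-\lam\,d\theta=d\beta\wedge\theta+d\sigma-(\lam-\beta)d\theta$.
Evaluating these three terms on $(X,V)$ gives the three lines of
\begin{equation}\label{master}
\begin{aligned}
F={}&\beta_x+\lam\beta_y+(E+\lam J)\beta_z\\
&+\frac{\lam-\beta}{H}\Big(H_x+(HE)_z+\lam\big(H_y+(HJ)_z\big)\Big)\\
&+\frac{(\lam-\beta)^2}{H}\,(C_z+\lam D_z).
\end{aligned}
\end{equation}

\medskip
\textbf{Twist-free case:} $\beta_z=0$. Choose $z$ so that $H=1$, and use
(\ref{gauge}) to set $C=0$. Then
\[
F=\beta_x+\lam\beta_y+(\lam-\beta)(E_z+\lam J_z)+\lam(\lam-\beta)^2D_z .
\]
The coefficients of $\lam^3,\lam^2,\lam$ in $F=A$ give in turn
\[
D_z=A_3,\qquad J_z=A_2+2\beta A_3,\qquad
E_z=B:=-\beta_y+A_1+\beta A_2+\beta^2A_3 .
\]
The constant term gives $A_0=\beta_x-\beta B$, which is (\ref{A0}). Hence
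\[
D=zA_3-Q,\qquad J=z(A_2+2\beta A_3)+P,\qquad E=zB+R,
\]
for functions $P,Q,R$ of $(x,y)$. Take $z-k(x,y)$ as the new coordinate $z$,
where $k$ solves the linear ODE $k_x=Bk+R$. This removes $R$, and otherwise
changes only $P$ and $Q$. The result is (\ref{notwist}).

\medskip
\textbf{Twisting case:} $\beta_z\neq0$. Take $\beta$ as the coordinate $z$, and
use (\ref{gauge}) to set $J=0$. Writing $A(z)$ for $A(x,y,z)$, expand
(\ref{master}) and $A$ about $\lam=z$:
\begin{align*}
F&=E+(\lam-z)\Big(E_z+\frac{H_x+zH_y+EH_z}{H}\Big)
 +(\lam-z)^2\,\frac{H_y+C_z+\lam D_z}{H},\\
A&=A(z)+(\lam-z)\,\p_zA(z)+(\lam-z)^2(A_2+2zA_3+\lam A_3).
\end{align*}
So $F=A$ is equivalent to
\begin{gather*}
E=A(z),\qquad H_x+zH_y+A(z)H_z=0,\\
C_z=(A_2+2zA_3)H-H_y,\qquad D_z=A_3H .
\end{gather*}
Choose $G$ with $G_{zz}=H$. The second equation is (\ref{Geq}), and the last
two integrate to
\[
C=A_2G_z+2A_3(zG_z-G)-G_{yz}+u(x,y),\qquad D=A_3G_z+v(x,y).
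\]
Adding $\int v\,dy$ to $t$ removes $v$ and modifies $u$. Replacing $G$ by
$G-u/(2A_3)$ then removes $u$ without changing $G_z$. The result is
(\ref{twist}).

Conversely, the metrics (\ref{notwist}) and (\ref{twist}) are of the form
(\ref{general}), so $\p_t$ is a null Killing vector. Their coefficients satisfy
the equations just shown to be equivalent to $F=A$, with $A_0$ defined by
(\ref{A0}) in the first case. They are therefore ASD by Proposition \ref{key}.
$\square$

\medskip
\textbf{Remark.} The twist of (\ref{notwist}) is identically zero, and that of
(\ref{twist}) is nowhere zero. The two cases of Theorem \ref{localform} thus
cover every point near which either form can hold. Theorem \ref{maintheorem}
and formula (\ref{master}) need no assumption on the twist.

\section{Example}

Proposition \ref{key} is also a practical test for anti-self-duality. For
\[
g=dt\,dy-dz\,dx+D(x,y,z)\,dy^2
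\]
formula (\ref{master}) gives $F=\lam^3D_z$. So $g$ is ASD exactly when
$D_{zz}=0$, and the geodesic equation on $U$ is then $y''=D_z\,(y')^3$. The
choice $D=-Q(x,y)$ gives the neutral pp-waves, with the flat projective
structure. The choice $D=zA_3(x,y)$ gives the conformal classes of the
generalised Sparling--Tod metrics of \cite[Section 6.3]{DW}.

\begin{thebibliography}{9}

\bibitem{C} D.~M.~J.~Calderbank, Selfdual 4-manifolds, projective surfaces, and
the Dunajski--West construction, \emph{SIGMA} \textbf{10} (2014), 035.
arXiv:math/0606754.

\bibitem{DW} M.~Dunajski and S.~West, Anti-self-dual conformal structures with
null Killing vectors from projective structures, \emph{Comm. Math. Phys.}
\textbf{272} (2007), 85--118. arXiv:math/0601419.

\bibitem{H} N.~J.~Hitchin, Complex manifolds and Einstein's equations, in
\emph{Twistor Geometry and Non-Linear Systems}, Lecture Notes in Math.
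\textbf{970}, Springer, 1982.

\bibitem{JT} P.~E.~Jones and K.~P.~Tod, Minitwistor spaces and Einstein--Weyl
spaces, \emph{Class. Quantum Grav.} \textbf{2} (1985), 565--577.

\bibitem{LM} C.~LeBrun and L.~J.~Mason, Nonlinear gravitons, null geodesics,
and holomorphic disks, \emph{Duke Math. J.} \textbf{136} (2007), 205--273.
arXiv:math/0504582.

\bibitem{N} F.~Nakata, Self-dual Zollfrei conformal structures with
$\alpha$-surface foliation, \emph{J. Geom. Phys.} \textbf{57} (2007),
2077--2097. arXiv:math/0701116.

\bibitem{P} R.~Penrose, Nonlinear gravitons and curved twistor theory,
\emph{Gen. Rel. Grav.} \textbf{7} (1976), 31--52.

\end{thebibliography}

\end{document}
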